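\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\RN}{\R^n}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\PL}{{\mathcal P}_L}
\newcommand{\PKR}{\PL\times\Kc}
\newcommand{\CKLM}{C^k\Lambda^m_\omega(\RN)}
\newcommand{\dm}{{\rm d}_\omega}
\newcommand{\dom}{\delta_\omega}
\newcommand{\rom}{\rho_\omega}
\newcommand{\bx}{\hfill$\Box$\medskip}
\newcommand{\SECT}[1]{\stepcounter{section}%
\section*{\centerline{\normalsize\bf\thesection. #1}}}
\begin{document}

\centerline{\large\bf A short proof of Shvartsman's comparison theorem}
\vspace*{4mm}
\centerline{\large\bf for hyperbolic jet-spaces}
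\vspace*{8mm}
{\renewcommand{\thefootnote}{}
\footnotetext{{\it Math Subject Classification} 46E35, 54E35}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Shvartsman's description of $\CKLM$ by Lipschitz mappings rests on the
inequalities $\dm(T,T')\le\dom(T,T')\le\dm(e^n\circ T,e^n\circ T')$
between an explicit function $\dom$ on a hyperbolic jet-space and its
geodesic metric $\dm$. We give a short proof of them for all $k,m,n$
and $\omega$. An upper bound for $\dom$ is certified by a single scale,
and along a chain both the bounds and the scales can be added. The same
argument lowers the factor $e^n$ and shows that $\dom=\dm$ when $n=1$.
\end{abstract}

\SECT{Introduction}

Fix integers $k\ge0$ and $m,n\ge1$. Let $\omega\not\equiv0$ be a
continuous non-decreasing function on $[0,\infty)$ for which
$\omega(0)=0$ and $\omega(s)/s^m$ is non-increasing. In particular,
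$\omega(s)>0$ for $s>0$. The space $\CKLM$ consists of the functions
$F\in C^k(\RN)$ with bounded derivatives up to order $k$ such that the
$m$-th differences with step $y$ of all $D^\alpha F$, $|\alpha|=k$, are
bounded by a constant multiple of $\omega(\|y\|)$. The choice $k=0$,
$m=2$, $\omega(s)=s$ gives the Zygmund space.

Whitney's extension problem \cite{W1,W2} asks for a description of the
restrictions of such a space to a closed set $S\subset\RN$. It was
reduced to sets of bounded cardinality by Shvartsman \cite{S1} for the
Zygmund space, by Brudnyi and Shvartsman \cite{BS} for $k$-jets when
$m=2$, and by Fefferman \cite{F} for $C^{k,1}(\RN)$.

In \cite{S3} Shvartsman translated the problem for $\CKLM$ into a
Lipschitz selection problem in a space of pairs
$T=(\mbox{polynomial},\mbox{cube})$. This space carries an explicit
function $\dom$, which encodes Whitney-type inequalities, and the
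geodesic metric $\dm$ generated by $\dom$. The main result of \cite{S3},
Theorem 4.2 there, says that $\dom$ and $\dm$ bound each other up to
multiplication of the polynomials by $e^n$. We state it below as
Theorem \ref{MAIN}. Its prototype, for $m=1$ and with points in place of
cubes, is \cite[Theorem 2.1]{S2}. Parusi\'nski and Rainer \cite{PR} have
since obtained a definable version of the correspondence in \cite{S2}
between jets and Lipschitz mappings.

The only earlier proofs known to us are those of \cite{S2,S3}. Both pass
each derivative through its own inverse function $\varphi_\alpha^{-1}$.
They therefore need an inequality linking different multi-indices, and a
subadditivity property for each multi-index. In \cite{S3} these are
Lemmas 4.6 and 4.7, and the second has to allow for radii that vary along
a chain. {\it Our proof needs neither of them.} We first remove the
inverse functions from the condition $\dom\le A$, at the price of one
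auxiliary number $t$ common to all derivatives. After that it suffices
to add up the $A$'s and the $t$'s.

The two elementary estimates used in this addition are due to Shvartsman
and are proved again here. One is a shift of intervals of integration
\cite[Lemma 4.3]{S3}. The other is Taylor expansion along a chain, which
produces $e^n$; see \cite[Lemma 2.4]{S2} and \cite[Lemma 4.5]{S3}.
Closest to our computation is the proof of \cite[Lemma 2.6]{S2}, an
application of the prototype theorem to chains in which the scale of each
step is the distance between its base points. Measuring all derivatives
of a polynomial at one scale is standard in work on Whitney's problem;
see \cite[Section 2]{CFIK} and the references there. Our contribution is
the observation that leaving the scale free describes $\dom$ exactly
(Lemma \ref{SCALE}), and that those two estimates are then enough.

\SECT{Hyperbolic jet-spaces and the comparison theorem}

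We use the notation of \cite{S3}. Thus $\|\cdot\|$ is the maximum norm on
$\RN$, and $\Kc$ is the family of cubes $Q(x,r)=\{y:\|y-x\|\le r\}$,
$x\in\RN$, $r>0$. We put $L:=k+m-1$ and write $\PL$ for the polynomials
on $\RN$ of degree at most $L$. For $T=(P,Q)\in\PKR$ and $\lambda>0$ we
put $\lambda\circ T:=(\lambda P,Q)$.

For $t\ge0$ and $v>0$ let
$$
h(t;v):=\int_v^{v+t}\frac{\omega(s)}{s^m}\,ds,\qquad
\varphi_\alpha(t;v):=t^{L-|\alpha|}\,h(t;v).
$$
The integrand is positive and non-increasing, so {\it $h$ is strictly
increasing in $t$ and non-increasing in $v$.} For $|\alpha|<L$ the
function $\varphi_\alpha(\cdot\,;v)$ is an increasing bijection of
$[0,\infty)$; its inverse is denoted by $\varphi_\alpha^{-1}(\cdot\,;v)$.

Let $T=(P,Q(x,r))$ and $T'=(P',Q(x',r'))$ be distinct elements of $\PKR$.
Put
\begin{equation}\label{VT}
v:=\min\{r,r'\},\qquad \tau:=\max\{r,r'\}+\|x-x'\|,
\end{equation}
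and let $\Delta$ be the largest of the numbers
\begin{equation}\label{DEL}
\tau\quad\mbox{and}\quad
\varphi_\alpha^{-1}\bigl(|D^\alpha(P-P')(y)|;v\bigr),
\qquad |\alpha|<L,\ \ y\in\{x,x'\}.
\end{equation}
Derivatives of order $L$ are constants, and we define
\begin{equation}\label{DOM}
\dom(T,T'):=\max\Bigl\{h(\Delta;v),\
\max_{|\alpha|=L}|D^\alpha(P-P')|\Bigr\}.
\end{equation}
We also put $\dom(T,T):=0$. Finally,
$$
\dm(T,T'):=\inf\sum_{i=0}^{M-1}\dom(T_i,T_{i+1}),
$$
where $T=T_0,T_1,\dots,T_M=T'$ runs over all finite chains in $\PKR$.

\begin{remark}{\em
Formula (\ref{DOM}) is the explicit formula that follows (4.5) in
\cite{S3}. Definition (4.5) itself admits $|\alpha|=L$ in (\ref{DEL}) and
sets $\dom=h(\Delta;v)$. Since $\varphi_\alpha=h$ for $|\alpha|=L$, the
two agree whenever the inverse functions in that definition are defined.
Formula (\ref{DOM}) makes sense even if $h(\cdot\,;v)$ is bounded.}
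\end{remark}

\begin{theorem}[{\cite[Theorem 4.2]{S3}}]\label{MAIN}
All $T,T'\in\PKR$ satisfy
$$
\dm(T,T')\le\dom(T,T')\le\dm(e^n\circ T,e^n\circ T').
$$
\end{theorem}

Let us illustrate the idea in the Zygmund case $k=0$, $m\ge2$,
$\omega(s)=s^{m-1}$. There $\dom$ is built from the inverses of the
functions $t^j\ln(1+t/v)$. Lemma \ref{SCALE} below replaces this
description by
$$
\dom(T,T')=\min_{t\ge\tau}\ \max_{|\alpha|\le m-1,\ y\in\{x,x'\}}
\left\{\ln\Bigl(1+\frac tv\Bigr),\
\frac{|D^\alpha(P-P')(y)|}{t^{m-1-|\alpha|}}\right\}.
$$
To bound a minimum from above it is enough to exhibit one value of $t$.
For the endpoints of a chain we take the sum of the values used for its
steps.

\SECT{Addition of scales: a proof of Theorem \ref{MAIN}}

\begin{lemma}\label{SCALE}
Let $T\ne T'$ be as in Section 2 and let $A>0$. Then $\dom(T,T')\le A$ if
and only if there is a number $t$ such that
\begin{itemize}
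\item[\rm(a)] $\max\{r,r'\}+\|x-x'\|\le t$;
\item[\rm(b)] $h(t;\min\{r,r'\})\le A$;
\item[\rm(c)] $|D^\alpha(P-P')(y)|\le A\,t^{L-|\alpha|}$ for all
$|\alpha|\le L$ and $y\in\{x,x'\}$.
\end{itemize}
\end{lemma}

{\it Proof.} If $\dom(T,T')\le A$, take $t=\Delta$. Then (a), (b) and the
case $|\alpha|=L$ of (c) hold by definition. For $|\alpha|<L$,
(\ref{DEL}) gives
$|D^\alpha(P-P')(y)|\le t^{L-|\alpha|}h(t;v)\le A\,t^{L-|\alpha|}$.

Conversely, assume (a)--(c). The derivatives of order $L$ are bounded by
$A$, so we only need $h(\Delta;v)\le A$. If this fails, then
$\Delta>t\ge\tau$ by (b) and (a). Hence the maximum in (\ref{DEL}) is
attained at some $\alpha$ and $y$, and
$$
|D^\alpha(P-P')(y)|=\Delta^{L-|\alpha|}h(\Delta;v)>t^{L-|\alpha|}A,
$$
contrary to (c).\bx

{\it Proof of Theorem \ref{MAIN}.} The chain with one step gives the
first inequality. For the second we may assume that $T\ne T'$ and, by
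symmetry, that $r\le r'$. Take any chain
$$
T_i=(P_i,Q(x_i,r_i)),\quad i=0,\dots,M,
$$
from $e^n\circ T$ to $e^n\circ T'$, and delete consecutive repetitions.
Put $A_i:=\dom(T_i,T_{i+1})$, and let $t_i$ be a number provided by Lemma
\ref{SCALE} for $T_i$, $T_{i+1}$ and $A_i$. We claim that
$$
A:=\sum_{i=0}^{M-1}A_i\qquad\mbox{and}\qquad t:=\sum_{i=0}^{M-1}t_i
$$
satisfy (a)--(c) for the pair $T,T'$. Each condition follows from the
conditions for the steps.

(a) We have $r'+\|x-x'\|\le r_M+\sum_i\|x_i-x_{i+1}\|\le t$. The second
inequality also shows that $\|x_i-x_j\|\le t$ for all $i,j$.

(b) Cut $[r,r+t]$ at the points $s_0:=r$, $s_{i+1}:=s_i+t_i$. Then
$s_0=r_0$, and $s_i\ge t_{i-1}\ge r_i$ for $i\ge1$. Since $h$ is
non-increasing in its second argument,
$$
h(t;r)=\sum_{i=0}^{M-1}h(t_i;s_i)
\le\sum_{i=0}^{M-1}h(t_i;\min\{r_i,r_{i+1}\})\le A.
$$

(c) Let $y\in\{x,x'\}$ and $|\alpha|\le L$. Taylor's formula at $x_i$
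gives
\begin{equation}\label{TAY}
|D^\alpha(P_i-P_{i+1})(y)|
\le\sum_{|\beta|\le L-|\alpha|}
\frac{A_i\,t_i^{L-|\alpha|-|\beta|}\,\|y-x_i\|^{|\beta|}}{\beta!}
\le e^nA_i\,t^{L-|\alpha|},
\end{equation}
because $t_i\le t$, $\|y-x_i\|\le t$ and $\sum_\beta1/\beta!\le e^n$. Sum
over $i$ and use $P_0-P_M=e^n(P-P')$. This yields (c).

By Lemma \ref{SCALE}, $\dom(T,T')\le A$. Taking the infimum over all
chains completes the proof.\bx

\SECT{Lipschitz mappings and the factor $e^n$}

Nothing in this section is needed for Theorem \ref{MAIN}. We first recall
how that theorem enters the extension problem. Let $\Kc(S)$ be the family
of cubes with centers in $S$. For distinct cubes $Q=Q(x,r)$ and
$Q'=Q(x',r')$, the hyperbolic-type distance of \cite{S3} is
$\rom(Q,Q'):=h(\tau;v)$, with $\tau$ and $v$ as in (\ref{VT}).

\begin{corollary}[\cite{S3}]\label{LIP}
Let $T(Q)=(P_Q,Q)\in\PKR$ for $Q\in\Kc(S)$, and let $\lambda>0$. Consider
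the following conditions, each imposed on all distinct $Q,Q'\in\Kc(S)$:
\begin{gather}
|D^\alpha(P_Q-P_{Q'})(y)|\le\lambda\,\tau^{L-|\alpha|}h(\tau;v),
\quad|\alpha|\le L,\ y\in\{x,x'\};\label{WH}\\
\dm(\lambda^{-1}\circ T(Q),\lambda^{-1}\circ T(Q'))\le\rom(Q,Q').
\label{LP}
\end{gather}
Then {\rm(\ref{WH})} implies {\rm(\ref{LP})}, and {\rm(\ref{LP})} implies
{\rm(\ref{WH})} with $e^n\lambda$ in place of $\lambda$.
\end{corollary}

{\it Proof.} For $A=h(\tau;v)$, conditions (a) and (b) of Lemma
\ref{SCALE} hold exactly when $t=\tau$. So (\ref{WH}) is equivalent to
(\ref{LP}) with $\dom$ in place of $\dm$. Now apply Theorem
\ref{MAIN}.\bx

In \cite{S3}, Theorems 3.2 and 3.7 use (\ref{WH}) to describe the jets of
$\CKLM$-functions on $S$ for quasipower $\omega$. Substituting
(\ref{LP}) for (\ref{WH}) gives the Lipschitz description
\cite[Theorem 4.15]{S3}. Those two approximation theorems, which build on
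\cite{BS}, are independent of Theorem \ref{MAIN}; we neither use nor
reprove them.

A little more care in (\ref{TAY}) improves the factor $e^n$.

\begin{proposition}
Theorem \ref{MAIN} remains true with $e^n$ replaced by
$$
\gamma:=\max_{0\le p\le L}\frac{n^p}{p!}<e^n.
$$
In particular, if $n=1$, then $\dom=\dm$, so $\dom$ is itself a metric.
\end{proposition}

{\it Proof.} Repeat the proof for a chain from $\gamma\circ T$ to
$\gamma\circ T'$. Only (\ref{TAY}) changes. Expand at $x_i$ if $y=x$, and
at $x_{i+1}$ if $y=x'$. The part of the chain joining that point to $y$
omits the step from $T_i$ to $T_{i+1}$, so its distance from $y$ is at
most $t-t_i$. Put $j:=L-|\alpha|$. For $0\le p\le j$ we have
$\sum_{|\beta|=p}1/\beta!=n^p/p!\le\gamma\binom jp$. Therefore
$$
|D^\alpha(P_i-P_{i+1})(y)|
\le\gamma A_i\sum_{p=0}^j\binom jp t_i^{\,j-p}(t-t_i)^p
=\gamma A_i\,t^j,
$$
as required.\bx

Our last example shows that a factor depending only on $n$ cannot be
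$O(a^n)$ with $a<e$.

\begin{example}{\em
Let $n\ge2$, $m=1$, $\omega(s)=s$ and $k=L=n-1$, so that $h(t;v)=t$. Put
$P(y):=(y_1+\dots+y_n)^L/L!$ and $z:=(L,\dots,L)$. For $0<r\le1$ consider
$$
T_0=(0,Q(0,r)),\qquad T_1=(P,Q(0,r)),\qquad T_2=(P,Q(z,r)).
$$
By (\ref{DOM}), $\dom(T_0,T_1)=1$ and $\dom(T_1,T_2)=L+r$. If Theorem
\ref{MAIN} holds with a factor $c$ in place of $e^n$, then
$$
\dom(c^{-1}\circ T_0,c^{-1}\circ T_2)\le\dm(T_0,T_2)\le n+r.
$$
Conditions (b) and (c) of Lemma \ref{SCALE}, with $\alpha=0$ and $y=z$,
now give $P(z)\le c\,(n+r)^n$. Letting $r\to0$ and using Stirling's
formula, we obtain
$$
c\ge\frac{(n-1)^{n-1}}{n!}\sim\frac{e^{n-1}}{\sqrt{2\pi}\,n^{3/2}}
\qquad(n\to\infty).
$$
For $n=4$ the bound is $27/24>1$, so $\dom$ is not a metric in general.}
\end{example}

\renewcommand{\refname}{\centerline{\normalsize\bf References}}
\end{document}
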